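\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm]{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:ring}}
\newtheorem*{introB}{Theorem~\ref{thm:pure}}
\newtheorem*{introC}{Theorem~\ref{thm:hodge}}
\newtheorem*{introD}{Theorem~\ref{thm:norms}}
\newtheorem*{introE}{Corollary~\ref{cor:spherical} and Theorem~\ref{thm:counter}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
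\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m},\R}}
\newcommand{\Res}{\mathrm{Res}_{\C/\R}\mathbb{G}_{\mathrm{m},\C}}
\newcommand{\SO}{\mathrm{SO}_{2,\R}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Ch}{\mathit{CH}}
\newcommand{\cl}{c\ell}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cf}{\textit{cf.}~}

\title{{\bf Real Toric Varieties}\\ Their Cohomology Rings and their Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chenal and Manzaroli proved that a smooth real toric variety with compact real locus has totally algebraic cohomology, whether or not its torus is split. We give generators and relations for this cohomology ring, and we replace compactness by a necessary and sufficient condition on the fan. We characterise the algebraic classes of an arbitrary real toric variety. For the smooth and complete ones, twisted or not, we prove the real integral Hodge conjecture in every codimension. Total algebraicity and the Hodge conjecture extend to spherical varieties of quasi-split groups. Total algebraicity fails for general real spherical varieties.
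\end{abstract}

\tableofcontents

\section*{Introduction}

This article is about the algebraic cycles of real toric varieties and the cohomology classes they define. When the torus is split and the variety is smooth and complete, the mod $2$ cohomology of the real locus has a classical presentation whose generators are the toric divisors, \cf\cite{Jur85}, \cite{DJ91}. We refer to \cite{Fra22} and \cite{CC26} for later work in the split case. The topology in the non-split case was first studied by C.~Delaunay \cite{Del04}. The closest work to ours is that of J.~Chenal and M.~Manzaroli, who proved the following theorem \cite[\S4.2]{CM25}: \emph{if $X$ is a smooth real equivariant torus embedding and $X(\R)$ is compact, then every class of $H^*(X(\R);\F_2)$ is algebraic.} They also compute the Betti numbers and the first Stiefel--Whitney class, and they point out that their argument does not give the product.

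We strengthen their theorem, without using it in our proofs. The text has four sections. The first constructs algebraic classes and relations between them. The second computes the cohomology ring and finds the exact condition for total algebraicity. The third deals with singular varieties and with integer coefficients. The fourth examines how far the results extend beyond toric varieties.

\paragraph{Generators and Relations.} Let $T\hookrightarrow X$ be a smooth real equivariant torus embedding. The real structure induces an involution $\tau$ of the cocharacter lattice $N$ and of the character lattice $M$. Let $p$ be the rank of the invariant part of $N$, and let $M^-$ be the anti-invariant part of $M$. The invariant cones of the fan form a simplicial complex $\Delta$ with two kinds of vertices: the set $V_1$ of invariant rays, and the set $V_2$ of cones spanned by two exchanged rays. For each vertex $i$, let $v_i$ be the primitive generator of one of its rays. We define a graded commutative $\F_2$-algebra $\cA(X)$. It has a generator $x_i$ of degree $d$ for each $i\in V_d$, and a generator $z_m$ of degree $1$ for each $m\in M^-$. The relations are:
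\begin{equation*}
\prod_{i\in I}x_i=0\quad(I\notin\Delta),\qquad z_{m+m'}=z_m+z_{m'},\qquad z_{a-\tau a}=\sum_{i\in V_1}a(v_i)\,x_i\quad (a\in M),\qquad z_m^2=\sum_{i\in V_2}m(v_i)\,x_i.
\end{equation*}
Sending $x_i$ to the class of the toric subvariety of $i$, and $z_m$ to the class of the closure of $\{\chi^m=1\}$, defines a morphism $\varphi:\cA(X)\rightarrow H^*(X(\R);\F_2)$.

\paragraph{The Cohomology Ring.} Our first result holds without any compactness assumption.

\begin{introA}
The image of $\varphi$ is the ring of algebraic classes. Moreover, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] the cohomology of $X(\R)$ is totally algebraic;
\item[\textnormal{(ii)}] $\Delta$ is Cohen--Macaulay over $\F_2$ and has dimension $p-1$;
\item[\textnormal{(iii)}] $\varphi$ is an isomorphism.
\end{enumerate}
\end{introA}

The real locus is compact exactly when $\Delta$ is a $(p-1)$-sphere. Hence, the theorem contains that of Chenal and Manzaroli and supplies the missing product. It also gives their formula for the Betti numbers and their orientability criterion, and we obtain all the Stiefel--Whitney classes and Steenrod squares. When $T$ is split, $\cA(X)$ is the ring of Jurkiewicz. The use of Stanley--Reisner rings follows \cite{DJ91}, and the role of the Cohen--Macaulay property is well known for complex toric varieties, \cf\cite{BBFK02}.

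\paragraph{Algebraic Cycles.} We then remove every hypothesis on the toric variety. We call a Borel--Moore homology class \emph{pure} when it comes from the homology of smooth complete varieties, \cf Definition~\ref{dfn:pure}. Every class is pure when $X$ is smooth and $X(\R)$ is compact.

\begin{introB}
Let $X$ be a real toric variety, possibly singular, non-complete, or twisted. A class of $H^\BM_*(X(\R);\F_2)$ is algebraic if and only if it is pure.
\end{introB}

The integral counterpart of total algebraicity is the \emph{real integral Hodge conjecture} of O.~Benoist and O.~Wittenberg \cite{BW20}. With $G=\mathrm{Gal}(\C/\R)$, it predicts the image of the cycle class map with values in $H^{2k}_G(X(\C);\Z(k))$. It is false in general, and it has content even when $X(\R)$ is empty. By \cite[\S2]{BW20}, it holds for projective spaces, and for smooth complete rational varieties of dimension $n$ when $k\leq2$ or $k\geq n-1$.

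\begin{introC}
Let $X$ be a smooth and complete real toric variety, twisted or not. In every codimension, the equivariant cycle class map of $X$ is injective and the real integral Hodge conjecture holds.
\end{introC}

In the untwisted case, we also find the kernel of the cycle class map of Borel and Haefliger.

\begin{introD}
Let $T\hookrightarrow X$ be a smooth and complete real equivariant torus embedding. Then $\Ch^*(X)=\Ch^*(X_\C)^G$, and the cycle class map induces an isomorphism of graded rings:
\begin{equation*}
\Ch^*(X_\C)^G\big/(1+\sigma)\Ch^*(X_\C)\overset{\cong}{\longrightarrow}H^*(X(\R);\F_2),
\end{equation*}
where $\sigma$ is the complex conjugation.
\end{introD}

These three theorems rest on a Künneth formula for Chow groups and on a decomposition of the diagonal. This method is borrowed from \cite{Jan90}, \cite{ES93}, \cite{FMSS95}, and \cite{Tot14}, and Theorem~\ref{thm:pure} is a real analogue of Totaro's theorem on linear varieties. Real schemes built from real affine spaces are studied by other means in \cite{Hen25}. Here, we need two more building blocks: $\Spec\C$ and the conic without real points.

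\paragraph{Spherical Varieties.} Theorems~\ref{thm:pure} and~\ref{thm:hodge} hold whenever a connected solvable linear group acts with finitely many orbits. One may therefore ask whether the theorem of Chenal and Manzaroli holds for all real spherical varieties. The answer depends on the group.

\begin{introE}
A smooth spherical variety of a quasi-split real reductive group has totally algebraic cohomology as soon as its real locus is compact. There is a smooth projective spherical variety of the compact group $\mathrm{SO}_3^7$ whose cohomology is not totally algebraic.
\end{introE}

Two points are left open. We do not compute the kernel of $\varphi$ when condition (ii) fails, and we do not turn purity into a condition on the fan when $X$ is singular.

\section*{General Notations and Conventions}

\paragraph{Varieties.} Schemes are separated and of finite type over $\R$, and a variety is an integral scheme. We write $G=\{1;\sigma\}$ for the Galois group of $\C/\R$. Unless otherwise stated, homology and cohomology have coefficients in $\F_2$, and Euler classes are taken modulo $2$.

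\paragraph{Cycle Class Map.} We denote by $\cl:\Ch_k(X)\rightarrow H_k^\BM(X(\R))$ the map of \cite{BH61}. It commutes with proper push-forwards and exterior products. On smooth varieties, we see it as a ring morphism $\Ch^*(X)\rightarrow H^*(X(\R))$ that commutes with pull-backs, and the class of a divisor is the first Stiefel--Whitney class of its line bundle. The classes in the image of $\cl$ are \emph{algebraic}. The cohomology is \emph{totally algebraic} when $\cl$ is onto.

\paragraph{Real Tori.} Let $T$ be a real torus. We write $N^\pm$ and $M^\pm$ for the kernels of $1\mp\tau$ in $N$ and $M$, and $\chi^a$ for the character of $T_\C$ given by $a\in M$. Its conjugate is $\chi^{\tau a}$. Every real torus is a product of copies of $\Gm$, $\Res$, and $\SO$, \cf\cite[\S1.1]{CM25}. Accordingly, we fix a basis of $M$ of the form:
\begin{equation*}
a_1,\dots,a_{p-r}\in M^+,\qquad b_1,\tau b_1,\dots,b_r,\tau b_r,\qquad m_1,\dots,m_s\in M^-.
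\end{equation*}
The characters of the $a_k$, $b_k$, and $m_k$ identify $T(\R)$ with $(\R^\times)^{p-r}\times(\C^\times)^r\times(\Sph^1)^s$. The lattices $N^+$ and $N^-$ have ranks $p$ and $q\coloneqq r+s$.

\paragraph{Toric Varieties.} A \emph{real toric variety} is a normal, geometrically integral variety $X$ with an action of $T$ and a dense open subset that is a $T$-torsor. It is \emph{twisted} if this torsor is non-trivial. It is an \emph{equivariant torus embedding}, written $T\hookrightarrow X$, if the torsor is identified with $T$. The involution $\tau$ permutes the cones of the fan $C$ of $X_\C$. For a ray $\rho$, we denote by $v_\rho$ its primitive generator and by $D_\rho\subset X_\C$ its divisor. Removing an invariant closed subset without real points changes neither $X(\R)$ nor its algebraic classes. Hence, Sections~1 and~2 apply as well to the embeddings that have a smooth topological core in the sense of \cite{CM25}.

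\paragraph{Simplicial Complexes.} A finite simplicial complex is \emph{Cohen--Macaulay} if the link of every simplex, the empty one included, has no reduced homology below its dimension. Triangulations of spheres and balls are examples. By Reisner's theorem, this holds if and only if the Stanley--Reisner ring over $\F_2$ is Cohen--Macaulay, \cf\cite[\S5.3]{BH93}. The Krull dimension of this ring exceeds the dimension of the complex by one.

\section{Generators and Relations}

In this section and the next, $T\hookrightarrow X$ is a smooth real equivariant torus embedding.

\subsection{The Complex of Invariant Cones}

The generators of an invariant cone are part of a basis of $N$, and $\tau$ permutes them. Thus, a minimal non-zero invariant cone is either a ray or is spanned by two exchanged rays. We denote the two sets of such cones by $V_1$ and $V_2$, and their union by $V$. For $i\in V_d$, we set $d_i\coloneqq d$ and we choose the primitive generator $v_i$ of a ray of $i$. We set $\bar v_i\coloneqq v_i$ if $d=1$, and $\bar v_i\coloneqq v_i+\tau v_i$ if $d=2$.

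\begin{dfn}
The \emph{complex of invariant cones} $\Delta$ consists of the subsets $I\subset V$ whose sum $c_I$ is a cone of $C$. Its Stanley--Reisner ring $\F_2[\Delta]$ is the quotient of $\F_2[x_i:i\in V]$ by the monomials $x_I\coloneqq\prod_{i\in I}x_i$ with $I\notin\Delta$. We give $x_i$ the degree $d_i$.
\end{dfn}

The map $I\mapsto c_I$ is a bijection from $\Delta$ onto the set of invariant cones. The intersection of $c_I$ with $N^+\otimes\R$ is the simplicial cone spanned by $(\bar v_i)_{i\in I}$. An invariant point of the support of $C$ lies in the relative interior of a single cone, which is therefore invariant. Hence, $\Delta$ triangulates the intersection of the support of $C$ with the unit sphere of $N^+\otimes\R$. By \cite[\S1.3]{CM25}, it is the whole sphere if and only if $X(\R)$ is compact.

Let $Z_i\subset X$ be the toric subvariety of $i\in V$. It is smooth of codimension $d_i$. For $I\notin\Delta$, the $(Z_i)_{i\in I}$ have no common point. For $I\in\Delta$, they meet transversally along the closure $Z_I$ of the orbit $O_I$ of $c_I$. Every real point of $X$ belongs to one of the orbits $O_I$.

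\begin{lem}\label{lem:divisor}
Let $\rho$ be a non-invariant ray. The real divisor $D_\rho+D_{\tau\rho}$ has zero class in $H^1(X(\R))$. The Euler class of the restriction of the complex line bundle $\cO(D_\rho)$ to $X(\R)$ is $\cl(Z_i)$ if $\rho+\tau\rho$ is a cone $i\in V_2$, and is zero otherwise.
\end{lem}

\begin{proof}
A real point of $D_\rho$ also lies on its conjugate $D_{\tau\rho}$. Thus, $D_\rho(\C)\cap X(\R)$ is $Z_i(\R)$ in the first case and is empty in the second. It has codimension at least $2$, which proves the first claim. Let $f$ be a local equation of $D_\rho$ at a real point. Then $\overline{f\circ\sigma}$ is a local equation of $D_{\tau\rho}$, and the two divisors are transverse. So the real and imaginary parts of $\mathrm{d}f$ are independent on the tangent space of $X(\R)$. The canonical section of $\cO(D_\rho)$ is therefore transverse to the zero section over $X(\R)$.
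\end{proof}

For $a\in M$, we consider the following elements of $\F_2[\Delta]$, of degrees $1$ and $2$:
\begin{equation*}
\lambda(a)\coloneqq\sum_{i\in V_1}a(v_i)\,x_i,\qquad \mu(a)\coloneqq\sum_{i\in V_1}a(v_i)\,x_i^2+\sum_{i\in V_2}a(\bar v_i)\,x_i.
\end{equation*}
Both vanish when $a\in M^-$, and $\mu(a)=\lambda(a)^2$ when $a\in M^+$. We set:
\begin{equation*}
\theta=(\theta_1;\dots;\theta_p)\coloneqq\big(\lambda(a_1);\dots;\lambda(a_{p-r});\mu(b_1);\dots;\mu(b_r)\big).
\end{equation*}

\begin{lem}\label{lem:regular}
The sequence $\theta$ is regular in $\F_2[\Delta]$ if and only if $\Delta$ is Cohen--Macaulay of dimension $p-1$.
\end{lem}

\begin{proof}
We first show that $\F_2[\Delta]/(\theta)$ has finite dimension. Let $(x_i)_{i\in V}$ be an $\overline{\F}_2$-point of this ring. Its support is a simplex $I$. Put $\xi_i\coloneqq x_i^2$ for $i\in V_1$ and $\xi_i\coloneqq x_i$ for $i\in V_2$. Since all the $\mu(a_k)$ and $\mu(b_k)$ vanish at this point, the forms $a_k$ and $b_k$ vanish on $\sum_{i\in I}\xi_i\bar v_i\in N^+\otimes\overline{\F}_2$. These forms restrict to a basis of the dual of $N^+$, so this vector is zero. The $(\bar v_i)_{i\in I}$ are part of a basis of $N$. Hence, every $\xi_i$ vanishes and the point is the origin.

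Now, if $\theta$ is regular, then $\F_2[\Delta]$ is Cohen--Macaulay of Krull dimension $p$. Conversely, in that case $\theta$ is a homogeneous system of parameters of a Cohen--Macaulay ring, so it is regular. Reisner's theorem concludes.
\end{proof}

\subsection{Anti-Invariant Characters}

\begin{dfn}
For a non-zero $m\in M^-$, the divisor $\{\chi^m=1\}$ of $T$ is real. We denote its closure in $X$ by $H_m$, and we set $H_0\coloneqq0$.
\end{dfn}

\begin{prop}\label{prop:relations}
The classes $x_i=\cl(Z_i)$ and $z_m=\cl(H_m)$ satisfy the following relations, for all $m,m'\in M^-$ and all $a\in M$:
\begin{equation}\label{eq:relations}
z_{m+m'}=z_m+z_{m'},\qquad z_{a-\tau a}=\lambda(a),\qquad z_m^2=\sum_{i\in V_2}m(v_i)\,x_i.
\end{equation}
\end{prop}

\begin{proof}
Let $m\in M^-$ be non-zero. If $m(v_\rho)=0$, then $\chi^m$ is non-constant on $D_\rho$. Therefore, on $X_\C$:
\begin{equation}\label{eq:div}
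\mathrm{div}(\chi^m-1)=H_m-\sum_\rho\max\big(0;-m(v_\rho)\big)D_\rho.
\end{equation}
Only non-invariant rays occur in this sum, for $m$ vanishes on $N^+$.

The first relation is clear when one of $m$, $m'$, $m+m'$ is zero, as $H_{-m}=H_m$. Otherwise, the function:
\begin{equation*}
\sqrt{-1}\;\frac{\chi^{m+m'}-1}{(\chi^m-1)(\chi^{m'}-1)}
\end{equation*}
is real. By (\ref{eq:div}), its divisor is $H_{m+m'}-H_m-H_{m'}$ plus a combination of divisors $D_\rho+D_{\tau\rho}$ with $\rho$ non-invariant. These have zero class by Lemma~\ref{lem:divisor}.

For the second relation, we use the real function $\chi^a$ if $a=\tau a$, and otherwise the real function $\sqrt{-1}\,(\chi^a-\chi^{\tau a})=\sqrt{-1}\,\chi^{\tau a}(\chi^{a-\tau a}-1)$. Up to the same negligible divisors, its divisor is $H_{a-\tau a}+\sum_{i\in V_1}a(v_i)Z_i$.

For the third, let $L$ be the real line bundle on $X(\R)$ defined by $\cO(H_m)$. The Euler class of $L\otimes\C\cong L\oplus L$ is $z_m^2$. By (\ref{eq:div}), $L\otimes\C$ is the restriction of $\bigotimes_\rho\cO(D_\rho)^{\max(0;-m(v_\rho))}$. Since $m(\tau v_i)=-m(v_i)$, Lemma~\ref{lem:divisor} shows that its Euler class is $\sum_{i\in V_2}|m(v_i)|\,x_i$.
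\end{proof}

\begin{dfn}
We denote by $\cA(X)$ the quotient of $\F_2[\Delta][z_m:m\in M^-]$, where $z_m$ has degree $1$, by the relations (\ref{eq:relations}). Proposition~\ref{prop:relations} provides a morphism of graded algebras $\varphi:\cA(X)\rightarrow H^*(X(\R))$.
\end{dfn}

\begin{lem}\label{lem:basis}
The ring $\cA(X)$ is a free module over $\F_2[\Delta]/(\theta)$. The square-free monomials in $z_{m_1},\dots,z_{m_s}$ form a basis.
\end{lem}

\begin{proof}
The $b_k-\tau b_k$ and the $m_k$ form a basis of $M^-$. The first relation of (\ref{eq:relations}) leaves only the corresponding $q$ variables. The other two are then additive in $a$ and in $m$, so it is enough to impose them on bases. The second one is empty for $a=m_k$, and reads $\lambda(a_k)=0$ for $a=a_k$. For $a=b_k$ or $\tau b_k$, it eliminates the variable $z_{b_k-\tau b_k}=\lambda(b_k)$. The third one then reads $\mu(b_k)=0$ for $m=b_k-\tau b_k$. For $m=m_k$, it is a monic quadratic equation in $z_{m_k}$ with coefficients in $\F_2[\Delta]$.
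\end{proof}

\section{The Cohomology Ring}

\subsection{Equivariant Cohomology}

Let $K$ be the maximal compact subgroup of $T(\R)$. For $I\in\Delta$, the orbit $O_I$ is $T/T_I$, where $T_I=\prod_{i\in I}T_i$ and $T_i$ is $\Gm$ or $\Res$ according to whether $d_i$ is $1$ or $2$. By Hilbert's Theorem~90, $O_I(\R)=T(\R)/T_I(\R)$. This space is the product of a vector space with $K/K_I$, where $K_I=\prod_{i\in I}K_i$ and $K_i$ is $\{\pm1\}$ or $\Sph^1$. At a point of $O_I(\R)$, the group $K_I$ acts on the normal space of $Z_i(\R)$, for $i\in I$, through the standard representation of $K_i$. Consequently, if $x_i$ now denotes the equivariant class of $Z_i(\R)$:
\begin{equation}\label{eq:orbit}
H_K^*\big(O_I(\R)\big)=H^*(BK_I)=\F_2[x_i:i\in I],
\end{equation}
and the other $x_i$ restrict to zero on $O_I(\R)$. The next proof is the standard stratification argument of \cite{AB83}.

\begin{prop}\label{prop:equivariant}
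The classes $x_i$ define an isomorphism $\F_2[\Delta]\rightarrow H^*_K(X(\R))$. For $a\in M$, the Euler class of the character $\chi^a:K\rightarrow\Sph^1$ is $\mu(a)$. For $a\in M^+$, the Euler class of the real character $\chi^a:K\rightarrow\{\pm1\}$ is $\lambda(a)$.
\end{prop}

\begin{proof}
We argue by induction on the number of simplices. The case $\Delta=\{\varnothing\}$ is (\ref{eq:orbit}). Otherwise, let $I$ be a maximal simplex and $X'\coloneqq X\setminus Z_I$. The complex of $X'$ is $\Delta'\coloneqq\Delta\setminus\{I\}$, and $Z_I(\R)=O_I(\R)$. The Gysin morphism of $O_I(\R)$, followed by the restriction to $O_I(\R)$, is the multiplication by $x_I$ in (\ref{eq:orbit}). It is thus injective, and the Gysin sequence breaks into the short exact sequence:
\begin{equation*}
0\rightarrow x_I\,\F_2[x_i:i\in I]\rightarrow H_K^*\big(X(\R)\big)\rightarrow H_K^*\big(X'(\R)\big)\rightarrow0.
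\end{equation*}
The kernel of $\F_2[\Delta]\rightarrow\F_2[\Delta']$ is also $x_I\,\F_2[x_i:i\in I]$, so the five lemma proves the first claim.

An element of $\F_2[\Delta]$ is determined by its images in the rings (\ref{eq:orbit}). We may therefore compute the Euler classes on the groups $K_I$. The restriction of $\chi^a$ to $K_i$ is $\zeta\mapsto\zeta^{a(v_i)}$ if $i\in V_1$, and $\zeta\mapsto\zeta^{a(v_i)-a(\tau v_i)}$ if $i\in V_2$. The complexified sign representation of $\{\pm1\}$ has Euler class $x_i^2$. The two formulæ follow.
\end{proof}

Our basis of $M$ splits $K$ as $K'\times K''$, with $K'=\{\pm1\}^{p-r}\times(\Sph^1)^r$ and $K''=(\Sph^1)^s$. The ring $H^*(BK')$ is polynomial in $p$ generators, which act on $H^*_{K'}(X(\R))$ as $\theta_1,\dots,\theta_p$. Let us call a family $\zeta_1,\dots,\zeta_s\in H^1_{K'}(X(\R))$ \emph{adapted} if its non-equivariant restriction to $K''\subset T(\R)\subset X(\R)$ is the standard basis of $H^1((\Sph^1)^s)$.

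\begin{lem}\label{lem:partial}
Adapted families exist. For each of them, the square-free monomials in the $\zeta_k$ form a basis of $H^*_{K'}(X(\R))$ as a module over $\F_2[\Delta]$.
\end{lem}

\begin{proof}
The map of Borel constructions $(X(\R)\times EK)/K'\rightarrow(X(\R)\times EK)/K$ is a principal $K''$-bundle. As $EK$ is contractible, the inclusion of a fibre is homotopic to the composition of $K''\subset X(\R)$ with the inclusion of $X(\R)$ in its Borel construction. The bundle is the fibre product of the circle bundles of the characters $\chi^{m_k}$, whose Euler classes $\mu(m_k)$ vanish. Their Gysin sequences provide an adapted family. The Leray--Hirsch Theorem gives the second claim.
\end{proof}

\subsection{Algebraicity of the Cohomology}

\begin{thm}\label{thm:ring}
Let $T\hookrightarrow X$ be a smooth real equivariant torus embedding. The image of $\varphi:\cA(X)\rightarrow H^*(X(\R))$ is the ring of algebraic classes. Moreover, the following are equivalent:
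\begin{enumerate}
\item[\textnormal{(i)}] the cohomology of $X(\R)$ is totally algebraic;
\item[\textnormal{(ii)}] $\Delta$ is Cohen--Macaulay of dimension $p-1$;
\item[\textnormal{(iii)}] $\varphi$ is an isomorphism.
\end{enumerate}
They hold in particular when $X(\R)$ is compact.
\end{thm}

\begin{proof}
Assume (ii). By Lemmas~\ref{lem:regular} and~\ref{lem:partial}, the sequence $\theta$ is regular on $H^*_{K'}(X(\R))$. Let $K'_k\subset K'$ be the subgroup on which the first $k$ coordinates are trivial. The Borel construction of $K'_k$ is a bundle in spheres $\Sph^0$ or $\Sph^1$ over that of $K'_{k-1}$, with Euler class $\theta_k$. By induction on $k$, this class is not a zero divisor, and the Gysin sequence identifies $H^*_{K'_k}(X(\R))$ with $H^*_{K'}(X(\R))/(\theta_1;\dots;\theta_k)$. For $k=p$, we find:
\begin{equation}\label{eq:quotient}
H^*\big(X(\R)\big)=H^*_{K'}\big(X(\R)\big)\big/(\theta).
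\end{equation}
In particular, the classes $z_{m_k}$ lift to equivariant classes $\zeta_k$. This family is adapted, for $H_{m_k}\cap T$ is the kernel of the coordinate $\chi^{m_k}:T\rightarrow\SO$. By Lemma~\ref{lem:partial} and (\ref{eq:quotient}), the square-free monomials in the $z_{m_k}$ form a basis of $H^*(X(\R))$ over $\F_2[\Delta]/(\theta)$. Lemma~\ref{lem:basis} now yields (iii). Clearly, (iii) implies (i).

Let us return to an arbitrary $X$. It is an invariant open subset of a smooth and complete embedding $T\hookrightarrow\bar X$. Indeed, one can take an equivariant completion \cite{Sum75} and apply functorial resolution of singularities. The complex of $\bar X$ is a $(p-1)$-sphere, so (iii) and (\ref{eq:quotient}) hold for $\bar X$. Every cycle of $X$ extends to $\bar X$. Thus, every algebraic class of $X(\R)$ is the restriction of a polynomial in the generators of $\cA(\bar X)$. Each of these generators restricts to a generator of $\cA(X)$ or to zero. This proves the first assertion.

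Finally, assume (i). Every class of $X(\R)$ then extends to $\bar X(\R)$, where it has an equivariant lift by (\ref{eq:quotient}). So $H^*_{K'}(X(\R))\rightarrow H^*(X(\R))$ is onto. By the Leray--Hirsch Theorem, $H^*_{K'}(X(\R))$ is free over $H^*(BK')$, hence $\theta$ is regular on it. It is a non-zero free module over $\F_2[\Delta]$, so $\theta$ is regular in $\F_2[\Delta]$. Lemma~\ref{lem:regular} gives (ii).
\end{proof}

\begin{cor}\label{cor:betti}
For $I\in\Delta$, let $k_I$ and $l_I$ be the cardinalities of $I\cap V_1$ and $I\cap V_2$. Under the conditions of Theorem~\ref{thm:ring}, the Poincaré polynomial of $X(\R)$ is:
\begin{equation*}
\sum_{I\in\Delta}t^{k_I+2l_I}(1-t)^{p-k_I-l_I}(1+t)^{q-l_I}.
\end{equation*}
\end{cor}

\begin{proof}
The Hilbert series of $\F_2[\Delta]$ is $\sum_I\prod_{i\in I}t^{d_i}/(1-t^{d_i})$. By Lemmas~\ref{lem:regular} and~\ref{lem:basis}, we have to multiply it by $(1-t)^{p-r}(1-t^2)^r(1+t)^s=(1-t)^p(1+t)^q$.
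\end{proof}

In the compact case, Poincaré duality turns this into the formula of \cite[\S4.1]{CM25}.

\begin{exs}
\begin{enumerate}
\item[(i)] Let $T=\Res$, and let the invariant cones be the origin and the two invariant rays. We get $\F_2[x_1;x_2]/(x_1x_2;x_1^2+x_2^2)$, the cohomology ring of the Klein bottle.
\item[(ii)] Let $N$ have a basis $e,\tau e,e'$ with $\tau e'=-e'$. Let $v=ue-(u+1)\tau e+ke'$, with $k\geq1$ coprime to $2u+1$, and let the maximal cones be spanned by $\{e;\tau e\}$ and $\{v;\tau v\}$. The real locus is a lens space with fundamental group $\Z/2k$, \cf\cite[\S5.3]{CM25}. We get $\F_2[z;x]/(x^2;z^2-kx)$, with $x$ of degree $2$. Thus, the ring is not determined by $\Delta$ and $T$.
\item[(iii)] If the support of $C$ meets $N^+\otimes\R$ along a convex cone of dimension $p$, then $\Delta$ is a ball or a sphere, and the cohomology is totally algebraic. For the split surface $\Proj^1\times\Proj^1$ minus two opposite fixed points, $\Delta$ consists of two disjoint edges, and the cohomology is not totally algebraic.
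\end{enumerate}
\end{exs}

\subsection{Characteristic Classes}

\begin{prop}\label{prop:sw}
The total Stiefel--Whitney class of $X(\R)$ is $\prod_{i\in V}(1+x_i)$. The total Steenrod square satisfies $\Sq(x_i)=x_i+x_i^2$ and $\Sq(z_m)=z_m+z_m^2$.
\end{prop}

\begin{proof}
By restriction from $\bar X$, we may assume that $X$ is complete. The Euler sequence \cite[Theorem~8.1.6]{CLS11} presents the tangent bundle of $X_\C$ as the quotient of $\bigoplus_\rho\cO(D_\rho)$ by a trivial bundle. It is canonical, so it descends to $\R$. An invariant ray $i$ contributes a real line bundle of class $1+x_i$. For a pair of exchanged rays, the first projection identifies the real part of $\cO(D_\rho)\oplus\cO(D_{\tau\rho})$ with the restriction of $\cO(D_\rho)$ to $X(\R)$. By Lemma~\ref{lem:divisor}, this oriented plane bundle has class $1+x_i$ if the pair spans a cone $i$, and $1$ otherwise. The same lemma shows that $x_i$ is the reduction of an integral class for $i\in V_2$, so $\Sq^1x_i=0$. The other squares are determined by the degrees.
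\end{proof}

Under the conditions of Theorem~\ref{thm:ring}, it follows that $X(\R)$ is orientable if and only if some $a\in M^+$ is odd on $v_i$ for all $i\in V_1$. In the compact case, this is the criterion of \cite[\S4.4]{CM25}. An orientable $X(\R)$ is spin if and only if $\sum_{\{i;j\}\subset V_1}x_ix_j+\sum_{i\in V_2}x_i$ vanishes in $\cA(X)$, where the first sum is over pairs of distinct rays.

\section{Algebraic Cycles}

\subsection{Quasi-Cellular Varieties}

Let $Q$ be the projective conic $\{x^2+y^2+z^2=0\}$. We call $\Spec\R$, $\Spec\C$, and $Q$ the three \emph{models}.

\begin{dfn}
A smooth morphism of constant relative dimension is \emph{elementary} if each of its fibres is an open subscheme of an affine space over the residue field. A \emph{quasi-cell} is a variety $O$ endowed with a composition $f:O\rightarrow P$ of elementary morphisms, where $P$ is a model. A variety is \emph{quasi-cellular} if it has a finite filtration by closed subsets whose successive differences are quasi-cells.
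\end{dfn}

\begin{prop}\label{prop:solvable}
Let a connected solvable real linear algebraic group $B$ act on a variety $X$, with finitely many orbits in $X(\C)$. Then $X$ is quasi-cellular. In particular, every real toric variety is quasi-cellular. For an equivariant torus embedding, the model $Q$ is not needed.
\end{prop}

\begin{proof}
Ordering the orbits by dimension gives a filtration of $X$. Each difference $O$ is a homogeneous variety of $B_k$ over $k$, where $k=\R$ for an orbit that is stable under conjugation, and $k=\C$ for a pair of conjugate orbits. It suffices to filter $O$.

Let $U$ be the unipotent radical of $B$, and write $O\times_k\Spec\C=B_\C/H$. The $U_\C$-orbits are the fibres of the smooth morphism $B_\C/H\rightarrow B_\C/HU_\C$. Its target is a homogeneous variety of the torus $(B/U)_\C$. It is affine, and its ring is the ring of $U_\C$-invariant functions on $B_\C/H$. So this morphism descends to a morphism $O\rightarrow E$ of $k$-varieties, where $E$ is a torsor under a $k$-torus. Each fibre is homogeneous under $U$ over its residue field. By a theorem of Rosenlicht, a homogeneous variety of a unipotent group over a field of characteristic zero is an affine space, \cf\cite[Theorem~5]{Ros63} and \cite{Bri21}. Hence, $O\rightarrow E$ is elementary with integral fibres, and it suffices to filter $E$.

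If $k=\C$, then $E$ is open in a complex affine space. If $k=\R$, then $E$ is a product of torsors under $\Gm$, $\Res$, and $\SO$. The torsors of the first two groups are trivial, and are open in $\A^1_\R$ and $\A^2_\R$. The only non-trivial torsor of $\SO$ is $Q^\circ=\{x^2+y^2=-1\}\subset Q$. Since $Q^\circ\times Q^\circ\cong Q^\circ\times\SO$, we may assume that it occurs at most once. Lastly, $\SO$ minus a real point is open in $\A^1_\R$. So $E$ is filtered by open subschemes of varieties of the form $\A^d_\R$ or $Q\times\A^d_\R$. In an equivariant torus embedding, the orbit of an invariant cone is a quotient of $T$. It has a real point, so $Q^\circ$ does not occur.
\end{proof}

Let $X$ be quasi-cellular, with quasi-cells $f_\alpha:O_\alpha\rightarrow P_\alpha$. We resolve the singularities of the closure of the graph of $f_\alpha$ in $X\times P_\alpha$. This gives a smooth variety $Y_\alpha$, a proper morphism $g_\alpha:Y_\alpha\rightarrow X$ with image $\overline{O}_\alpha$ that is an isomorphism over $O_\alpha$, and an extension $f_\alpha:Y_\alpha\rightarrow P_\alpha$. The latter is flat, since it is dominant and $P_\alpha$ is a point or a smooth curve.

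\begin{lem}\label{lem:kunneth}
For every scheme $S$, each class of $\Ch_*(X\times S)$ has the form:
\begin{equation*}
\sum_\alpha(g_\alpha\times\mathrm{id})_*(f_\alpha\times\mathrm{id})^*\beta_\alpha,\quad\textnormal{with }\beta_\alpha\in\Ch_*(P_\alpha\times S).
\end{equation*}
\end{lem}

\begin{proof}
First, the pull-back by an elementary morphism $f:W\rightarrow W'$ is onto on Chow groups. Indeed, let $Z\subset W$ be a subvariety and $Z'$ be the closure of $f(Z)$. The Chow group of the fibre over the generic point of $Z'$ is spanned by the fundamental class. So $[Z]$ is rationally equivalent to a multiple of $f^*[Z']$ plus a cycle lying over a proper closed subset of $Z'$. We conclude by induction on $\dim Z'$, as in \cite[Proposition~1.9]{Ful98}.

Elementary morphisms are stable under base change. Hence, $\Ch_*(P_\alpha\times S)\rightarrow\Ch_*(O_\alpha\times S)$ is onto. The $\alpha$\textsuperscript{th} term of the sum is supported on $\overline{O}_\alpha\times S$, and it restricts on $O_\alpha\times S$ to the pull-back of $\beta_\alpha$. The lemma follows from the localisation sequence, by induction on the length of the filtration.
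\end{proof}

\subsection{Pure Classes}

\begin{dfn}\label{dfn:pure}
A class of $H^\BM_k(X(\R))$ is \emph{pure} if it is a sum of classes $g_*(\eta|_{U(\R)})$, where $U$ is an open subset of a smooth complete variety $Y$, the morphism $g:U\rightarrow X$ is proper, and $\eta\in H_k(Y(\R))$.
\end{dfn}

The name refers to weight filtrations, \cf\cite{Tot14} and \cite{MP11}. We use no result about them.

\begin{thm}\label{thm:pure}
Let $X$ be a quasi-cellular variety, for instance any real toric variety. A class of $H^\BM_*(X(\R))$ is algebraic if and only if it is pure. These classes are spanned by the $\cl(\overline{O}_\alpha)$ with $P_\alpha=\Spec\R$.
\end{thm}

\begin{proof}
The class of a subvariety $Z$ is pure: take a resolution $U$ of $Z$, a smooth completion $Y$ of $U$, and the fundamental class of $Y(\R)$.

Conversely, let $U$, $Y$, $g$, and $\eta$ be as in the definition, and let $\eta'\in H^*(Y(\R))$ be Poincaré dual to $\eta$. Since $g$ is proper, its graph $\Gamma\cong U$ is closed in $X\times Y$. The projection formula gives:
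\begin{equation*}
g_*\big(\eta|_{U(\R)}\big)=(\pr_X)_*\big(\cl(\Gamma)\cap\pr_Y^*\eta'\big).
\end{equation*}
We decompose $[\Gamma]$ by Lemma~\ref{lem:kunneth}, with $S=Y$. If $P_\alpha\neq\Spec\R$, then $Y_\alpha$ has no real point, and the $\alpha$\textsuperscript{th} term has zero class. If $P_\alpha=\Spec\R$, this term is $[\overline{O}_\alpha]\times\beta_\alpha$. Hence, $g_*(\eta|_{U(\R)})$ is the sum of the $\langle\eta';\cl(\beta_\alpha)\rangle\,\cl(\overline{O}_\alpha)$ over the latter indices.
\end{proof}

\begin{cor}\label{cor:compact}
A smooth quasi-cellular variety with compact real locus has totally algebraic cohomology.
\end{cor}

\begin{proof}
Let $Y$ be a smooth completion of $X$. The set $X(\R)$ is dense in the manifold $Y(\R)$, and it is compact. So $X(\R)=Y(\R)$, and every class is pure.
\end{proof}

\begin{rem}
A complete singular toric variety can have classes that are not pure. Consider the split complete surface whose rays are spanned by the four vectors $(\pm1;\pm1)$. These vectors agree modulo $2$. The real locus is thus made of two spheres meeting in four points. Its second homology group has dimension $2$, and the algebraic classes form a line.
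\end{rem}

\subsection{Integral Cycle Classes}

We recall the setting of \cite[\S\S1--2]{BW20}. Let $X$ be a smooth variety of dimension $n$, and let $\Z(k)$ be $\Z$ with $\sigma$ acting by $(-1)^k$. The equivariant cycle class map:
\begin{equation*}
\cl_G:\Ch^k(X)\rightarrow H^{2k}_G\big(X(\C);\Z(k)\big)
\end{equation*}
is compatible with products, pull-backs, and proper push-forwards. Let $\omega$ be the generator of $H^1(G;\F_2)$. If we reduce a class $\xi$ of the target modulo $2$ and restrict it to $X(\R)$, we obtain a sum $\sum_j\xi_j\,\omega^{2k-j}$ with $\xi_j\in H^j(X(\R))$. By a theorem of Kahn and Krasnov, \cf\cite[\S1.6]{BW20}, the class $\xi=\cl_G(Z)$ of a cycle satisfies $\xi_k=\cl(Z)$ and:
\begin{equation}\label{eq:krasnov}
\xi_{k+j}=\Sq^j\xi_k\quad\textnormal{for all }j\in\Z.
\end{equation}
For $X$ complete, the real integral Hodge conjecture in codimension $k$ asserts that a class is in the image of $\cl_G$ whenever it satisfies (\ref{eq:krasnov}) and has type $(k;k)$ on $X(\C)$. We will only need a part of these conditions.

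\begin{dfn}
A class $\xi\in H^{2k}_G(X(\C);\Z(k))$ is \emph{admissible} if $\xi_j=0$ for all $j<k$.
\end{dfn}

Classes that satisfy (\ref{eq:krasnov}) are admissible, and so are products of admissible classes.

Let $X$ be smooth, complete, and quasi-cellular. We apply Lemma~\ref{lem:kunneth} to the class $\delta$ of the diagonal of $X\times X$, and obtain homogeneous classes $\beta_\alpha\in\Ch^*(P_\alpha\times X)$. For a class $\xi$ in the Chow ring or in the equivariant cohomology of $X$, we set $\beta_\alpha^*\xi\coloneqq(\pr_{P_\alpha})_*(\beta_\alpha\cdot\pr_X^*\xi)$, where $\beta_\alpha$ stands for $\cl_G(\beta_\alpha)$ in the second case. The projection formula and base change turn the identity $\xi=(\pr_1)_*(\delta\cdot\pr_2^*\xi)$ into:
\begin{equation}\label{eq:diagonal}
\xi=\sum_\alpha(g_\alpha)_*f_\alpha^*\big(\beta_\alpha^*\xi\big).
\end{equation}
All the operations in this formula commute with $\cl_G$.

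\begin{thm}\label{thm:hodge}
Let $X$ be a smooth, complete, quasi-cellular variety, for instance a smooth and complete real toric variety. For every $k$, the map $\cl_G$ is an isomorphism from $\Ch^k(X)$ onto the group of admissible classes. In particular, $X$ satisfies the real integral Hodge conjecture in every codimension.
\end{thm}

\begin{proof}
We first compute the groups $H_G^{2j}(P(\C);\Z(j))$ of the models. For $j=0$, they are all equal to $\Z$. Let $j>0$. For $\Spec\C$, the group vanishes. For $Q$, the action of $G$ is free with quotient $\Proj^2(\R)$, and $\Z(1)$ is the orientation sheaf. So the group vanishes for $j\geq2$, and for $j=1$ it is freely generated by the class of a closed point, as is $\Ch^1(Q)$. For $\Spec\R$, the group is $H^{2j}(G;\Z(j))$. It is killed by $2$, so it injects into $H^{2j}(G;\F_2)$. In summary, $\cl_G$ is injective for all the models, and it is onto except possibly when $P=\Spec\R$ and $j>0$.

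Let $\xi\in\Ch^k(X)$ satisfy $\cl_G(\xi)=0$. Then $\cl_G(\beta_\alpha^*\xi)=0$, so every $\beta_\alpha^*\xi$ vanishes, and $\xi=0$ by (\ref{eq:diagonal}).

Now let $\xi$ be an admissible class of degree $2k$. By (\ref{eq:diagonal}), it is enough to show that every $\beta_\alpha^*\xi$ is the class of a cycle. The only case to consider is $P_\alpha=\Spec\R$, with $\beta_\alpha\in\Ch^c(X)$ and $j=k+c-n>0$. The class $\gamma\coloneqq\cl_G(\beta_\alpha)\cdot\xi$ is admissible, so $\gamma_i=0$ for $i<k+c$. Also, $\gamma_i=0$ for $i>n$, as $X(\R)$ has dimension at most $n$. Since $k+c>n$, the reduction of $\gamma$ modulo $2$ vanishes on $X(\R)$. The restriction $H^*_G(X(\C);\F_2)\rightarrow H^*_G(X(\R);\F_2)$ is bijective in degrees greater than $2n$, because $G$ acts freely outside $X(\R)$, \cf\cite[\S1.1.3]{BW20}. So $\gamma$ vanishes modulo $2$, and so does its push-forward $\beta_\alpha^*\xi\in H^{2j}(G;\Z(j))$. Hence, $\beta_\alpha^*\xi=0$.
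\end{proof}

A smooth twisted toric variety has no real point. If it is complete, the theorem identifies $\Ch^k(X)$ with the whole group $H^{2k}(X(\C)/G;\Z(k))$. The untwisted case is described as follows.

\begin{thm}\label{thm:norms}
Let $T\hookrightarrow X$ be a smooth and complete real equivariant torus embedding. The pull-back $\Ch^*(X)\rightarrow\Ch^*(X_\C)^G$ is bijective, and $\cl$ induces an isomorphism of graded rings:
\begin{equation*}
\Ch^*(X_\C)^G\big/(1+\sigma)\Ch^*(X_\C)\overset{\cong}{\longrightarrow}H^*\big(X(\R)\big)\cong\cA(X).
\end{equation*}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:solvable}, we may assume that every $P_\alpha$ is $\Spec\R$ or $\Spec\C$. Formula (\ref{eq:diagonal}) also holds in $\Ch^*(X_\C)$, compatibly with the action of $G$. It exhibits $\Ch^*(X)\rightarrow\Ch^*(X_\C)^G$ as a retract of the direct sum of the maps $\Ch^*(P_\alpha)\rightarrow\Ch^*((P_\alpha)_\C)^G$. These are bijective, which proves the first claim.

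Let $\pi:X_\C\rightarrow X$ be the projection. We have $\pi^*\pi_*=1+\sigma$, and $\cl$ is onto by Theorem~\ref{thm:ring}. It remains to show that the kernel of $\cl$ is the image of $\pi_*$. This image lies in the kernel, for the real scheme $X_\C$ has no real point. Conversely, assume that $\cl(\xi)=0$, and consider the terms of (\ref{eq:diagonal}). If $P_\alpha=\Spec\C$, then $g_\alpha$ factors through $\pi$. If $P_\alpha=\Spec\R$, then $\beta_\alpha^*\xi$ is an integer whose parity is the degree of $\cl(\beta_\alpha)\cup\cl(\xi)=0$. The term is then divisible by $2$, and $2=\pi_*\pi^*$. In both cases, the term lies in the image of $\pi_*$.
\end{proof}

\section{Spherical Varieties}

A real variety with an action of a connected real reductive group is \emph{spherical} if its complexification is normal and contains a dense orbit of a Borel subgroup. This subgroup then has finitely many orbits, by \cite{Bri86} and \cite{Vin86}. The group is \emph{quasi-split} if it has a Borel subgroup defined over $\R$. Tori are quasi-split, and so are split groups and Weil restrictions of complex groups. Proposition~\ref{prop:solvable}, Corollary~\ref{cor:compact}, and Theorem~\ref{thm:hodge} give at once the following statement.

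\begin{cor}\label{cor:spherical}
Let $X$ be a smooth spherical variety of a quasi-split group. If $X(\R)$ is compact, its cohomology is totally algebraic. If $X$ is complete, it satisfies the real integral Hodge conjecture in every codimension.
\end{cor}

We now show that the hypothesis on the group cannot be dropped. We use a classical obstruction \cite{AK93}: \emph{on a smooth variety, the square of an algebraic class is the reduction of an integral class.} It can be read in (\ref{eq:krasnov}), for $\xi_{2k}=\xi_k^2$ is the reduction of the restriction to $X(\R)$ of a class of $H^{2k}(X(\C);\Z)$. Manifolds without a totally algebraic model were first found in \cite{BD84}, and the idea of looking for them among sphere bundles comes from \cite{Tei95}.

Let $\Lambda\coloneqq\F_2^3$, and let $\ell_1,\dots,\ell_7$ be its non-zero linear forms. We let $\gamma\in\Lambda$ act on $(\Sph^2)^7$ by $(-1)^{\ell_i(\gamma)}$ on the $i$\textsuperscript{th} factor. This action is free.

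\begin{lem}\label{lem:square}
There is a class $u\in H^2((\Sph^2)^7/\Lambda)$ whose square is not the reduction of an integral class.
\end{lem}

\begin{proof}
Let $B$ be the classifying space of $\Lambda$. We see the $\ell_i$ as elements of the polynomial ring $H^*(B)$. Let $S_i\rightarrow B$ be the sphere bundle of the sum of three copies of the line bundle of class $\ell_i$. The fibre product $S$ of the $S_i$ is homotopy equivalent to $(\Sph^2)^7/\Lambda$. We denote by $H^*(B;S;R)$ the cohomology of the mapping cylinder of $S\rightarrow B$ relative to $S$, with coefficients in $R=\Z$ or $\F_2$, and likewise for $S_i$. The projections $S\rightarrow S_i$ induce a morphism:
\begin{equation*}
\psi_R:\bigoplus_{i=1}^7H^*(B;S_i;R)\longrightarrow H^*(B;S;R).
\end{equation*}
The relative Serre spectral sequence of the target has $E_2^{j,k}=H^j\big(B;\tilde H^{k-1}((\Sph^2)^7;R)\big)$. Its non-zero rows are $k=3,5,7,\dots$, and $\psi_R$ identifies the spectral sequence of the source with the row $k=3$. No differential reaches this row in total degree at most $5$. So $\psi_R$ is injective in degree $5$, and its cokernel in this degree embeds in $H^4((\Sph^2)^7;R)^\Lambda$. For $R=\Z$, the latter group vanishes, because $\Lambda$ acts on $H^4$ by the non-trivial sign characters $(-1)^{\ell_i+\ell_j}$, $i<j$. Thus, in degree $5$, $\psi_\Z$ is bijective and $\psi_{\F_2}$ is injective.

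Let $U_i\in H^3(B;S_i;\F_2)$ be the Thom class. The image of $\psi(\sum_iU_i)$ in $H^3(B)$ is $\sum_i\ell_i^3$, and this sum is zero. Indeed, expand $(\epsilon_1t_1+\epsilon_2t_2+\epsilon_3t_3)^3$ and sum over $\epsilon\in\F_2^3$: a monomial that misses one of the variables occurs an even number of times, and $t_1t_2t_3$ has coefficient $6$. So there is a class $u\in H^2(S)$ with coboundary $\partial u=\psi(\sum_iU_i)$. As Steenrod squares commute with $\partial$, we have:
\begin{equation*}
\partial(u^2)=\partial\,\Sq^2u=\psi\Big(\sum_i\Sq^2U_i\Big).
\end{equation*}
Suppose that $u^2$ is the reduction of an integral class. Then so is $\partial(u^2)$. By the properties of $\psi_\Z$ and $\psi_{\F_2}$, so is each $\Sq^2U_i\in H^5(B;S_i;\F_2)$. Hence, $\Sq^3U_i=\Sq^1\Sq^2U_i$ vanishes. But $\Sq^3U_i=\ell_i^3U_i$ is non-zero by the Thom isomorphism, a contradiction.
\end{proof}

\begin{thm}\label{thm:counter}
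There is a smooth projective spherical variety $X$ of the group $\mathrm{SO}_3^7$, of dimension $14$, such that $X(\R)$ is connected and $H^2(X(\R))$ contains a non-algebraic class. Moreover, no smooth variety whose real locus is homeomorphic to $X(\R)$ has totally algebraic cohomology.
\end{thm}

\begin{proof}
Let $\Sigma$ be the affine quadric $\{x^2+y^2+z^2=1\}$, which is spherical under $\mathrm{SO}_3$. The group $\Lambda$ acts freely on $\Sigma^7$ by the same signs as above, and this action commutes with that of $\mathrm{SO}_3^7$. The quotient $Y$ is a homogeneous spherical variety. A real point of $Y$ comes from a point $y\in\Sigma(\C)^7$ with $\sigma(y)=\gamma\cdot y$ for some $\gamma\in\Lambda$. If $\gamma$ were non-zero, one component of $y$ would be a point of $\Sigma$ with purely imaginary coordinates, and there is no such point. Hence, $Y(\R)=(\Sph^2)^7/\Lambda$.

By Chevalley's theorem, $Y$ is an orbit in the projective space of a real representation. Let $X$ be an equivariant projective resolution of its closure. It is spherical. Since $Y(\R)$ is compact and dense in $X(\R)$, the two real loci are equal. By Lemma~\ref{lem:square} and the obstruction recalled above, the class $u$ is not algebraic, on $X$ or on any smooth variety with a homeomorphic real locus.
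\end{proof}

\begin{thebibliography}{FMSS95}
\small
\bibitem[AB83]{AB83} Atiyah, M. and Bott, R. (1983). The Yang--Mills equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 308.
\bibitem[AK93]{AK93} Akbulut, S. and King, H. (1993). Transcendental submanifolds of $\R^n$. \emph{Comment. Math. Helv.}, 68.
\bibitem[BBFK02]{BBFK02} Barthel, G., Brasselet, J.-P., Fieseler, K.-H., and Kaup, L. (2002). Combinatorial intersection cohomology for fans. \emph{Tohoku Math. J.}, 54.
\bibitem[BD84]{BD84} Benedetti, R. and Dedò, M. (1984). Counterexamples to representing homology classes by real algebraic subvarieties up to homeomorphism. \emph{Compositio Math.}, 53.
\bibitem[BH61]{BH61} Borel, A. and Haefliger, A. (1961). La classe d'homologie fondamentale d'un espace analytique. \emph{Bull. Soc. Math. France}, 89.
\bibitem[BH93]{BH93} Bruns, W. and Herzog, J. (1993). \emph{Cohen--Macaulay Rings}. Cambridge University Press.
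\bibitem[Bri86]{Bri86} Brion, M. (1986). Quelques propriétés des espaces homogènes sphériques. \emph{Manuscripta Math.}, 55.
\bibitem[Bri21]{Bri21} Brion, M. (2021). Homogeneous varieties under split solvable algebraic groups. \emph{Indag. Math.}, 32.
\bibitem[BW20]{BW20} Benoist, O. and Wittenberg, O. (2020). On the integral Hodge conjecture for real varieties, I. \emph{Invent. Math.}, 222.
\bibitem[CC26]{CC26} Camarneiro, J. and Cannas da Silva, A. (2026). Toric real loci via moment polytopes. arXiv:2608.08918.
\bibitem[CLS11]{CLS11} Cox, D., Little, J., and Schenck, H. (2011). \emph{Toric Varieties}. American Mathematical Society.
\bibitem[CM25]{CM25} Chenal, J. and Manzaroli, M. (2025). Real toric varieties: interactions between their geometry and their topology. arXiv:2506.03745.
\bibitem[Del04]{Del04} Delaunay, C. (2004). \emph{Real Structures on Compact Toric Varieties}. PhD thesis, Strasbourg.
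\bibitem[DJ91]{DJ91} Davis, M. and Januszkiewicz, T. (1991). Convex polytopes, Coxeter orbifolds and torus actions. \emph{Duke Math. J.}, 62.
\bibitem[ES93]{ES93} Ellingsrud, G. and Str{\o}mme, S. A. (1993). Towards the Chow ring of the Hilbert scheme of $\Proj^2$. \emph{J. Reine Angew. Math.}, 441.
\bibitem[FMSS95]{FMSS95} Fulton, W., MacPherson, R., Sottile, F., and Sturmfels, B. (1995). Intersection theory on spherical varieties. \emph{J. Algebraic Geom.}, 4.
\bibitem[Fra22]{Fra22} Franz, M. (2022). The cohomology rings of real toric spaces and smooth real toric varieties. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 152.
\bibitem[Ful98]{Ful98} Fulton, W. (1998). \emph{Intersection Theory}, second edition. Springer.
\bibitem[Hen25]{Hen25} Hennig, J. (2025). Real cycle class isomorphism for linear schemes. arXiv:2511.02549.
\bibitem[Jan90]{Jan90} Jannsen, U. (1990). \emph{Mixed Motives and Algebraic K-Theory}. Lecture Notes in Mathematics 1400, Springer.
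\bibitem[Jur85]{Jur85} Jurkiewicz, J. (1985). Torus embeddings, polyhedra, $k^*$-actions and homology. \emph{Dissertationes Math.}, 236.
\bibitem[MP11]{MP11} McCrory, C. and Parusi\'nski, A. (2011). The weight filtration for real algebraic varieties. In \emph{Topology of Stratified Spaces}, MSRI Publications 58.
\bibitem[Ros63]{Ros63} Rosenlicht, M. (1963). Questions of rationality for solvable algebraic groups over nonperfect fields. \emph{Ann. Mat. Pura Appl.}, 61.
\bibitem[Sum75]{Sum75} Sumihiro, H. (1975). Equivariant completion II. \emph{J. Math. Kyoto Univ.}, 15.
\bibitem[Tei95]{Tei95} Teichner, P. (1995). 6-dimensional manifolds without totally algebraic homology. \emph{Proc. Amer. Math. Soc.}, 123.
\bibitem[Tot14]{Tot14} Totaro, B. (2014). Chow groups, Chow cohomology, and linear varieties. \emph{Forum Math. Sigma}, 2.
\bibitem[Vin86]{Vin86} Vinberg, \`E. B. (1986). Complexity of actions of reductive groups. \emph{Funct. Anal. Appl.}, 20.
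\end{thebibliography}

\end{document}
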